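\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\seg}{\overline}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\cen}{\mathrm{cen}}

\title{The $L_1$ Geodesic Diameter and Center of a Simple Polygon\\
from a Four-Point Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bae, Korman, Okamoto, and Wang proved that linear time suffices to find the
$L_1$ geodesic diameter, radius, and all centers of a simple polygon.
We give a short proof of their theorem. It rests on an identity that expresses
a distance across a vertical chord by distances to the two ends of the chord.
The identity shows that, on each trapezoid of the vertical decomposition, the
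distance to a farthest point is described by four numbers, and that two passes
over the dual tree compute all these numbers. The proof uses no Euclidean
shortest paths, no matrix searching, and no Helly-type theorem.
\end{abstract}

\section{Introduction}

The \emph{geodesic distance} $d(p,q)$ between two points of a simple $n$-gon
$P$ is the least length of a path that joins them inside $P$. Write
$\phi(q)=\max_{p\in P}d(p,q)$. The maximum of $\phi$ is the \emph{diameter}
$\diam(P)$, and two points at this distance form a \emph{diametral pair}. The
minimum of $\phi$ is the \emph{radius} $\rad(P)$, and the points attaining it
form the set $\cen(P)$ of \emph{centers}.

When lengths are Euclidean, both quantities can be found in linear time, but
the algorithms are intricate. For the diameter, Hershberger and Suri~\cite{HSu}
showed how to run the matrix search of Aggarwal et al.~\cite{AKMSW} on geodesic
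distances at constant amortized cost per entry. For the center, the
$O(n\log n)$ bound of Pollack, Sharir, and Rote~\cite{PSR} was lowered to
$O(n)$ by Ahn et al.~\cite{ABB}.

When lengths are measured in the $L_1$ metric, Schuierer~\cite{Sch} obtained
linear-time algorithms for rectilinear polygons, and Bae, Korman, Okamoto, and
Wang~\cite{BKOW} did so for all simple polygons. Their diameter algorithm is
that of~\cite{HSu}, which applies because Euclidean shortest paths are also
$L_1$ shortest paths~\cite{HSn}. For the center they analyze funnels to show
that geodesic balls are geodesically convex, deduce from a theorem of
Breen~\cite{Bre} that the balls have Helly number two, and then locate the
centers on a chord with shortest path maps~\cite{GHLST}. Bae~\cite{Bae} later
treated these and related problems for subsets of $P$, by way of a structure
theorem: a compact subset has at most four non-redundant extreme points.

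We prove the theorem of~\cite{BKOW} without any theory of balls or extreme
points. If a vertical chord $\seg{ab}$ of the trapezoidal decomposition
separates $p$ from $q$, then
\begin{equation}\label{eq:main}
 d(p,q)=\max\{\,d(p,a)+d(b,q),\ d(p,b)+d(a,q)\,\}-d(a,b).
\end{equation}
A distance across a chord is ordinarily a \emph{minimum} over crossing points.
Here it is a \emph{maximum}, so it commutes with the maximum over $p$ in the
definition of $\phi$. Everything behind the chord is therefore summarized by
two numbers, its largest distances from $a$ and from $b$. Passing these numbers
along the dual tree gives the whole function $\phi$ explicitly, and the
diameter, the radius, and the centers are read off from it
(Theorems~\ref{thm:diam} and~\ref{thm:center}).

The only outside result used for this is the linear-time trapezoidal
decomposition of a simple polygon. The algorithms of~\cite{BKOW} need it too,
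in the equivalent form of a triangulation, to build their shortest path maps.
Table~\ref{tab} compares the approaches. The structural results
of~\cite{BKOW} on the Helly number and the shape of the center are no longer
needed for the algorithms. We derive them separately in
Section~\ref{sec:shape}.

Several ingredients are known. That shortest paths to an axis-parallel chord
can be routed through its nearest point is used by Bae and Wang~\cite{BW}, who
follow Schuierer's work on rectilinear polygons. Our Lemma~\ref{lem:gate} is a
trapezoidal version of their lemmas on anchors and projections, phrased in terms
of gates~\cite{DS}. Van der Horst et al.~\cite{HKOS} use the resulting
description of a path across a chord by two projections, and~\eqref{eq:main} is
that description rewritten as a max-plus form of Ptolemy's relation. Writing
the $L_1$ norm as a maximum of four linear functions is folklore, and so is the
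two-pass computation of eccentricities in a tree. For related algorithms on
median graphs see~\cite{BH,BDH}. What is offered here is the observation that
these elementary ingredients already prove the theorem.

\begin{table}[t]
\centering
\caption{Approaches to the $L_1$ geodesic diameter and center. Our account
of~\cite{Sch,Bae} follows their abstracts and, for~\cite{Sch}, the descriptions
in~\cite{BKOW,BW}.}
\label{tab}
\medskip
\begin{tabular}{llp{8.2cm}}
\hline
Source & Polygon & Main tools\\
\hline\hline
Schuierer~\cite{Sch} & rectilinear & histogram partition\\
Bae et al.~\cite{BKOW} & simple & shortest path maps, funnels, matrix
 searching, convexity of balls, Breen's theorem\\
Bae~\cite{Bae} & simple & structure of farthest neighbors and extreme points\\
Theorems~\ref{thm:diam}, \ref{thm:center} & simple &
 identity~\eqref{eq:main}, tree traversal\\
\hline
\end{tabular}
\end{table}

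\section{Preliminaries}

From now on all lengths are $L_1$ lengths, and $P$ includes its boundary
$\partial P$. We write $\seg{pq}$ for the segment from $p$ to $q$ and $|pq|$
for its length. The function $d$ is a metric, and $d(p,q)\ge|pq|$, with
equality if $\seg{pq}\subseteq P$. Running times refer to the real RAM.

A \emph{chord} is a segment whose endpoints lie on $\partial P$ and whose other
points are interior to $P$. A chord $e$ cuts $P$ into two closed polygons, its
\emph{sides}, whose intersection is $e$. It \emph{separates} $p$ and $q$ if one
side contains $p$ and the other contains $q$. In that case every path from $p$
to $q$ meets $e$, so
\begin{equation}\label{eq:cross}
 d(p,q)=\min_{z\in e}\bigl(d(p,z)+d(z,q)\bigr).
\end{equation}

A \emph{door} is a vertical chord with an endpoint at a vertex of $P$. The
doors cut $P$ into closed \emph{cells}, which form its vertical trapezoidal
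decomposition.

\begin{fact}[Chazelle~\cite{Cha}; see~\cite{DI} for a simpler algorithm]
\label{fact:trap}
There are $O(n)$ cells, and each is a trapezoid or a triangle. Joining the two
cells at each door gives a tree $T$. Deleting the edge of a door leaves two
subtrees, whose unions are the two sides of the door. The cells, the doors, the
tree $T$, and a cell containing each vertex can be computed in $O(n)$ time.
\end{fact}

We make no general position assumption, so a cell may have many doors. (In
constructing the decomposition, equal $x$-coordinates are handled as usual, by
a symbolic shear followed by removal of the cells of width zero.) Since cells
are convex, $d(p,q)=|pq|$ whenever $p$ and $q$ share a cell.

\section{The $L_1$ Geodesic Distance Across Doors}

In this section we prove~\eqref{eq:main} and use it to compute $\phi$.

\subsection{Gates and the four-point identity}

Fix $s\in P$ and root $T$ at a cell containing $s$. For a cell $C$, let $P_C$
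be the union of $C$ and its descendants. Define the \emph{gate} $g_C\in C$ of
$s$ as follows. At the root it is $s$. If $C$ is a child of $A$, then $g_C$ is
the point of their common door whose $y$-coordinate is closest to that of
$g_A$.

\begin{lemma}\label{lem:gate}
For every cell $C$ and every $q\in P_C$, we have $d(s,q)=d(s,g_C)+d(g_C,q)$. In
particular, $d(s,q)=d(s,g_C)+|g_Cq|$ for $q\in C$.
\end{lemma}

\begin{proof}
This is trivial at the root. Let $C$ be a child of $A$, with common door $e$.
As $e$ is vertical, $|g_Az|=|g_Ag_C|+|g_Cz|$ for all $z\in e$. As
$e\subseteq A$, the statement for $A$ then gives $d(s,z)=d(s,g_C)+|g_Cz|$ for
all $z\in e$. The door $e$ separates $s$ and $q$, so by~\eqref{eq:cross}
\[
 d(s,q)=d(s,g_C)+\min_{z\in e}\bigl(|g_Cz|+d(z,q)\bigr)=d(s,g_C)+d(g_C,q).
 \qedhere
\]
\end{proof}

Every door $e$ leads from a parent to a child. It therefore contains a point
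$g$, the \emph{gate of $s$ on $e$}, such that $d(s,z)=d(s,g)+|gz|$ for all
$z\in e$.

\begin{lemma}\label{lem:four}
Let $g$ and $g'$ be the gates of $p$ and $q$ on a door $\seg{ab}$. Then
\[
 \max\{\,d(p,a)+d(b,q),\ d(p,b)+d(a,q)\,\}-|ab|=d(p,g)+|gg'|+d(g',q).
\]
If the door separates $p$ and $q$, this number equals $d(p,q)$, so
\eqref{eq:main} holds.
\end{lemma}

\begin{proof}
Put $D=d(p,g)+d(g',q)$. By symmetry, assume that $a,g,g',b$ occur in this order
on the door. The two sums in the maximum are then $D+|ab|-|gg'|$ and
$D+|ab|+|gg'|$, which proves the first claim. For the second, \eqref{eq:cross}
gives $d(p,q)=D+\min_{z\in\seg{ab}}(|gz|+|zg'|)=D+|gg'|$.
\end{proof}

\subsection{Computing all farthest distances}

A \emph{four-term function} is a function of the form
\[
 (x,y)\mapsto\max\{\,x+y+c_1,\ x-y+c_2,\ -x+y+c_3,\ -x-y+c_4\,\},
\]
stored as $(c_1,c_2,c_3,c_4)$. For any point $p$ and constant $c$, the function
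$q\mapsto|pq|+c$ has this form. So does the maximum of two four-term functions:
take the larger constant in each position.

\begin{lemma}\label{lem:phi}
On each cell, $\phi$ is a four-term function. All these functions can be
computed in $O(n)$ time.
\end{lemma}

\begin{proof}
For a cell $A$, let $f_A(q)=\max_{p\in A}|pq|$. The maximum is attained at one
of the at most four corners of $A$, so $f_A$ is a four-term function and is
found in $O(1)$ time.

For adjacent cells $A$ and $B$ with common door $\seg{ab}$, let $P_{A\to B}$ be
the side of the door that contains $A$, and put
\[
 f_{A\to B}(q)=\max\{\,d(p,q): p\in P_{A\to B}\,\}\qquad(q\in B).
\]
The side $P_{A\to B}$ is the union of $A$ and the sides $P_{A'\to A}$, where
$A'\ne B$ ranges over the other neighbors of $A$. Hence the largest distance
from a point $z\in A$ to a point of $P_{A\to B}$ is
\begin{equation}\label{eq:merge}
 h(z)=\max\Bigl\{f_A(z),\ \max_{A'\ne B}f_{A'\to A}(z)\Bigr\}.
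\end{equation}
Maximizing~\eqref{eq:main} over $p\in P_{A\to B}$ gives
\begin{equation}\label{eq:pass}
 f_{A\to B}(q)=\max\{\,h(a)+|bq|,\ h(b)+|aq|\,\}-|ab|\qquad(q\in B).
\end{equation}
Thus $f_{A\to B}$ is a four-term function. So is the restriction of $\phi$ to
$B$, which is the maximum of $f_B$ and the functions $f_{A\to B}$ over all
neighbors $A$ of $B$.

Root $T$ anywhere. Using~\eqref{eq:merge} and~\eqref{eq:pass}, compute the
functions from child to parent in a bottom-up pass, and then those from parent
to child in a top-down pass. Each function needed in~\eqref{eq:merge} is
available in time. A cell with $k$ neighbors costs $O(k+1)$ time in each pass,
because the $k$ maxima that omit one neighbor are obtained from the prefix and
suffix maxima of its list of incoming functions. The total is $O(n)$.
\end{proof}

\section{The $L_1$ Geodesic Diameter}

Four-term functions are convex, so $\diam(P)$ is simply the largest value of
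$\phi$ at a corner of a cell. A corner need not be a vertex of $P$, however. To
report a diametral pair of \emph{vertices}, as~\cite{BKOW} does, we use one
more consequence of Lemma~\ref{lem:gate}.

\begin{lemma}\label{lem:convex}
For every $s\in P$, the function $d(s,\cdot)$ is convex on each segment in $P$.
Consequently, its maximum over $P$ is attained at a vertex.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gate}, the function is continuous and piecewise linear on the
segment. Let $z$ be a breakpoint, and let $C$ be a cell containing $z$ that is
closest to the root. Either $C$ is the root, or $z$ is not on the door to its
parent. In both cases $P_C$ contains all points $q\in P$ near $z$. For these
points Lemma~\ref{lem:gate} gives $d(s,q)\ge d(s,g_C)+|g_Cq|$, with equality at
$q=z$. The right-hand side is convex in $q$, so the slope of $d(s,\cdot)$ does
not decrease at $z$. This proves convexity.

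The second claim follows because every interior point of $P$ lies on a chord
and every boundary point lies on an edge.
\end{proof}

If $(p,q)$ is a diametral pair, Lemma~\ref{lem:convex} lets us replace $q$ by a
vertex. Hence some vertex $u$ has $\phi(u)=\diam(P)$, and we find one by
evaluating the functions of Lemma~\ref{lem:phi} at all vertices. Next we compute
the gates of $u$ and their distances from $u$ in one traversal of $T$, using
$d(u,g_C)=d(u,g_A)+|g_Ag_C|$ for a child $C$ of $A$. Lemma~\ref{lem:gate} then
gives the distance from $u$ to each vertex in $O(1)$ time. By
Lemma~\ref{lem:convex}, a farthest vertex $v$ satisfies
$d(u,v)=\phi(u)=\diam(P)$. We have proved the first main result of~\cite{BKOW}.

\begin{theorem}\label{thm:diam}
Given a simple polygon $P$ with $n$ vertices, one can find $\diam(P)$ and a
diametral pair of vertices in $O(n)$ time.
\end{theorem}

\section{The $L_1$ Geodesic Center}

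\subsection{Finding all centers in linear time}

By Lemma~\ref{lem:phi}, minimizing $\phi$ over a cell $C$ is a linear program
with three variables and at most eight constraints: minimize $t$ such that
$(x,y)\in C$ and each of the four terms is at most $t$. It takes $O(1)$ time,
and the smallest optimum over all cells is $\rad(P)$. The set $\cen(P)\cap C$
is then the intersection of $C$ with the four half-planes on which the terms
are at most $\rad(P)$. This also takes $O(1)$ time per cell, and these pieces
together are $\cen(P)$. This proves the second main result of~\cite{BKOW}.

\begin{theorem}\label{thm:center}
Given a simple polygon $P$ with $n$ vertices, one can find $\rad(P)$ and the
set $\cen(P)$ of all centers in $O(n)$ time.
\end{theorem}

Corollary~\ref{cor:shape} below shows that the pieces form a single segment or
point. One may therefore report just their leftmost and rightmost points.

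\subsection{The Helly property and the shape of the center}\label{sec:shape}

The proof of the main theorems is complete. We now recover the structural
results of~\cite{BKOW} from the same lemmas. Let
$\ball_s(r)=\{q\in P:d(s,q)\le r\}$. A \emph{diamond} is an $L_1$ ball of the
plane, that is, a possibly degenerate square with sides of slope $\pm1$. We use
the classical theorem of Helly: finitely many convex sets in the plane have a
common point if every three or fewer of them do.

The next proof reduces the question to a single cell. Its two steps are close
to known results on hyperconvex spaces, namely Miesch's theorem on gluing along
gated sets~\cite{Mie} and the theorem of K{\i}l{\i}\c{c} and Ko\c{c}ak on
convex subsets of the plane~\cite{KK}. We argue directly.

\begin{theorem}\label{thm:helly}
Pairwise intersecting balls $\ball_{s_i}(r_i)$ have a common point.
\end{theorem}

\begin{proof}
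The balls are compact, so we may assume that there are finitely many. We have
$d(s_i,s_j)\le r_i+r_j$. Here and below, indices may coincide.

Call a side of a door $\seg{ab}$ \emph{heavy} if it contains points $s_i,s_j$
with
\[
 d(s_i,a)+d(b,s_j)-|ab|>r_i+r_j.
\]
At most one side is heavy. Indeed, if $s_k,s_l$ on the other side satisfied the
same inequality, then adding the two and applying~\eqref{eq:main} would give
$d(s_i,s_l)+d(s_k,s_j)>r_i+r_l+r_k+r_j$. Direct each edge of $T$ towards the
heavy side, or arbitrarily if there is none. Since $T$ is a tree, some cell $C$
has no outgoing edge. For each door of $C$, the side away from $C$ is not
heavy.

Let $g_i$ be the gate of $s_i$ in $C$. We claim that
\begin{equation}\label{eq:pair}
 d(s_i,g_i)+|g_ig_j|+d(g_j,s_j)\le r_i+r_j.
\end{equation}
If $s_i$ and $s_j$ lie outside $C$ and behind the same door of $C$, then $g_i$
and $g_j$ are their gates on that door. Their side is not heavy, so the first
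part of Lemma~\ref{lem:four} gives~\eqref{eq:pair}. Otherwise a shortest path
from $s_i$ to $s_j$ meets $C$ at some point $z$. By Lemma~\ref{lem:gate} its
length is $d(s_i,g_i)+|g_iz|+|zg_j|+d(g_j,s_j)$, and~\eqref{eq:pair} follows
again.

Put $\rho_i=r_i-d(s_i,g_i)$. By~\eqref{eq:pair}, $\rho_i\ge0$ and
$|g_ig_j|\le\rho_i+\rho_j$. Let $D_i$ be the diamond of radius $\rho_i$ about
$g_i$, so that $\ball_{s_i}(r_i)\cap C=D_i\cap C$ by Lemma~\ref{lem:gate}. Any
two diamonds $D_i,D_j$ meet on $\seg{g_ig_j}\subseteq C$. Any three have a
common point, since a rotation by $45^\circ$ makes them pairwise intersecting
axis-parallel squares. Helly's theorem, applied to $C$ and the diamonds,
finishes the proof.
\end{proof}

\begin{corollary}\label{cor:shape}
We have $\rad(P)=\diam(P)/2$, and $\cen(P)$ is a point or a segment of slope
$\pm1$.
\end{corollary}

\begin{proof}
Let $(u,v)$ be a diametral pair and $r=d(u,v)/2$. The triangle inequality gives
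$\rad(P)\ge r$. The balls $\ball_p(r)$, $p\in P$, intersect pairwise, so
Theorem~\ref{thm:helly} gives $\rad(P)\le r$. It follows that every center is
at distance exactly $r$ from both $u$ and $v$.

Suppose that there are two centers, at distance $\delta>0$. Adding the balls of
radius $\delta/2$ about them to the family yields a center halfway between
them. By repetition there are infinitely many centers. Some cell $C$ thus
contains two of them and, as $\phi$ is convex on $C$, a nondegenerate segment
$I$ of centers.

Let $g$ and $g'$ be the gates of $u$ and $v$ in $C$. By Lemma~\ref{lem:gate},
the balls $\ball_u(r)$ and $\ball_v(r)$ agree in $C$ with diamonds about $g$
and $g'$, and $I$ lies on an edge of each diamond. So $I$ has slope $\pm1$, its
line avoids $g$ and $g'$, and $d(u,g),d(v,g')<r$. The points $g$ and $g'$ lie
on opposite sides of this line. Otherwise a small step from the midpoint of $I$
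towards $g$ would reach a point at distance less than $r$ from both $u$ and
$v$. Since $C$ is convex, $I$ therefore extends to a chord $\ell$ that
separates $g$ and $g'$.

The functions $d(u,\cdot)$ and $d(v,\cdot)$ are convex on $\ell$ by
Lemma~\ref{lem:convex} and equal $r$ on $I$, so they are at least $r$ on all of
$\ell$. Shortest paths from $u$ to $g$ and from $v$ to $g'$ thus avoid $\ell$,
and so $\ell$ separates $u$ and $v$. Any point outside $\ell$ is separated by
$\ell$ from $u$ or from $v$, and by~\eqref{eq:cross} its distance from that
point exceeds $r$. Hence $\cen(P)\subseteq\ell$. Finally, $\phi$ is convex on
$\ell$ by Lemma~\ref{lem:convex}, so $\cen(P)$ is a segment.
\end{proof}

\section{Concluding Remarks}

Once the decomposition is known, the computation of $\phi$ needs only
additions, subtractions, and comparisons of coordinates of cell corners. It
also handles $m$ point sites with additive weights $w_s$. Assign each site to a
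cell containing it, and let $f_A(q)$ be the maximum of $w_s+|sq|$ over the
sites of $A$, or $-\infty$ if there are none. Then~\eqref{eq:merge}
and~\eqref{eq:pass} give $\max_s(w_s+d(s,\cdot))$ on every cell in $O(n+m)$
further time.

The argument depends on two features of the problem. The doors have gates,
which fails in the Euclidean metric. Each door also separates the polygon,
which fails when there are holes.

\end{document}
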